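\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathbb B}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{int}

\title[The Cogolludo--Florens formula]{A short proof of the
Cogolludo--Florens formula\\ for Plane Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

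\begin{document}

\begin{abstract}
A formula of Cogolludo and Florens relates the twisted Alexander polynomial of
an affine plane curve to the polynomials of its links and to the determinant of
its intersection form. We prove it by computing the homology of the boundary of
the curve exterior twice, once by Poincar\'e duality and once by counting the
cells of the curve. No Reidemeister torsion, Fox calculus, braid monodromy or
sheaf theory is needed. The proof applies to every unitary representation and
every position of the line at infinity, and it also covers meridians of weight
zero.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Zariski~\cite{Za}, the embedding of a plane curve has been
studied through the fundamental group of its complement. The Alexander
polynomial is a computable invariant of this group. The singularities of the
curve do not determine it, but they do constrain it: by the divisibility
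theorems of Libgober~\cite{Li}, it is a factor both of the product of the
polynomials of the singularities and of the polynomial of the link at infinity.

Knot theorists refined the Alexander polynomial by twisting it with a linear
representation, see Lin~\cite{Lin}, Wada~\cite{Wa}, and Kirk and
Livingston~\cite{KL}. Cogolludo and Florens~\cite{CF} brought these invariants
to plane curves and obtained an exact formula comparing the global polynomial
with the local ones. The purpose of this paper is to give a short proof of their
formula.

Let $\cC=\cC_1\cup\dots\cup\cC_r\subset\Cc^2$ be a reduced algebraic curve,
written as the union of its irreducible components, and let $X$ be its exterior
in a large ball. Denote by $L_1,\dots,L_s$ the links of its singular points and
by $L_\infty$ its link at infinity. Fix a subfield $\Ff\subset\Cc$ stable under
conjugation, an epimorphism $\eps:\pi_1(X)\to\Zz$, and a unitary representation
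$\rho:\pi_1(X)\to\GL(V)$ on a finite dimensional $\Ff$-vector space. These data
restrict to the link exteriors. They define the quotients
$\Delta=\Delta^1/\Delta^0$ of twisted Alexander polynomials, written
$\Delta_{\eps,\rho}(\cC)$ and $\Delta_{\eps,\rho}(L_k)$, and an intersection
form $\varphi^{\eps,\rho}(\cC)$ on the second twisted homology of $X$. For a
meridian $\nu_\ell$ of $\cC_\ell$, put
$$p_\ell=\det\big(\Id-\rho(\nu_\ell)t^{\eps(\nu_\ell)}\big),\qquad
s_\ell=\#\big(\Sing(\cC)\cap\cC_\ell\big).$$
All identities in $\Ff(t)$ are meant up to a unit of $\Ff[t^{\pm1}]$.

\begin{thm}[{\cite[Theorems 1.1 and 5.6]{CF}}]\label{main}
Assume that the twisted Alexander modules of $L_1,\dots,L_s,L_\infty$ are
torsion. Then
$$\prod_{\ell=1}^r p_\ell^{\,s_\ell-\chi(\cC_\ell)}\cdot
\prod_{k=1,\dots,s,\infty}\Delta_{\eps,\rho}(L_k)
=\Delta_{\eps,\rho}(\cC)\cdot\overline{\Delta_{\eps,\rho}(\cC)}\cdot
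\det\varphi^{\eps,\rho}(\cC).$$
\end{thm}

The proof in~\cite[\S5]{CF} is written for nonzero weights $\eps(\nu_\ell)$, in
which case no $p_\ell$ vanishes. We allow arbitrary weights. A factor with
exponent zero is read as $1$, and we show that a vanishing $p_\ell$ never has a
negative exponent.

The classical polynomials $\Delta_\cC$ and $\Delta_{L_k}$ are the polynomials
$\Delta^1$ obtained when $V=\Ff=\Qq$, $\rho$ is trivial and all weights are $1$.
Write $\varphi^t(\cC)$ for the form in this case.

\begin{cor}[\cite{CF}]\label{classical}
If the classical Alexander modules of the links are torsion, then
$$(t-1)^{1-\chi(\cC)}\prod_{k=1,\dots,s,\infty}\Delta_{L_k}
=\Delta_\cC^2\cdot\det\varphi^t(\cC).$$
\end{cor}

We keep from~\cite{CF} the idea that both sides of the formula are invariants of
$M=\partial X$, together with the decomposition of $M$ into link exteriors and
circle bundles. In~\cite{CF} the invariant is the Reidemeister torsion. That
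proof uses the torsion of non-acyclic based complexes, its comparison with
Alexander polynomials, the duality theorem for torsion, and the $2$-complex
given by braid monodromy. It computes the torsion of the circle bundles by Fox
calculus and Wada's formula, and then glues along tori.

Here we only take orders of modules in the exact sequences of $(X,M)$ and of
$(M,E)$, where $E$ is the union of the link exteriors. The first sequence gives
the right-hand side. The second gives the left-hand side, because $M$ is built
from $E$ by attaching pieces of the form $\text{cell}\times S^1$, and each of
them contributes one factor $p_\ell^{\pm1}$. No group presentation is written
down, and there are no gluing terms. The global information needed about $X$ is
that its loops can be pushed to infinity, and we include the short proof. The
results quoted in the proof of Theorem~\ref{main}, beyond elementary algebraic
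topology, are Poincar\'e duality with local coefficients and the conic structure
of a curve at its singular points and at infinity.

Both computations have precedents. The use of the exact sequence of a
$4$-manifold and its boundary to factor an Alexander polynomial is familiar from
proofs of the Fox--Milnor condition~\cite{FM}. The closest work is that of Liu
and Maxim, who consider untwisted invariants of hypersurfaces. In~\cite{LM1}
they extend the classical formula, under transversality at infinity, by means of
constructible sheaves and torsion. In~\cite[\S2.3]{LM2} they derive the identity
between the polynomials of the complement and of its boundary from the exact
sequence. Proposition~\ref{boundary} is a twisted form of that argument, in
which degrees $0$ and $2$ also have to be followed. The cell count of
Lemma~\ref{circle} is the principle behind the Euler characteristic exponents of
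Eisenbud and Neumann~\cite{EN}. Twisted computations for line arrangements are
found in~\cite{CS,El}, and conditions that guarantee the hypothesis of
Theorem~\ref{main} in~\cite{MW,Wo}. Awada and Golla~\cite{AG} obtain
divisibility relations for symplectic curves by low-dimensional methods.

Section~\ref{tw} contains the definitions. The two computations are made in
Sections~\ref{dua} and~\ref{links}, and Section~\ref{curves} combines them to
prove Theorem~\ref{main} and Corollary~\ref{classical}. Section~\ref{ex} gives
an example.

\section{Twisted Alexander polynomials}\label{tw}

\subsection{Twisted homology}
Let $\Lambda=\Ff[t^{\pm1}]$. A finitely generated $\Lambda$-module $H$ is
isomorphic to $\Lambda^b\oplus\bigoplus_i\Lambda/(f_i)$ with $f_i\ne0$. Its
\emph{rank} is $\rk H=b$ and its \emph{order} is $\ord H=\prod_i f_i$. By the
Smith normal form, the cokernel of a square matrix with nonzero determinant is
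torsion, and its order is that determinant.

Let $Z$ be a connected finite CW-complex. A homomorphism
$\eps:\pi_1(Z)\to\Zz$, not necessarily onto, and a representation
$\rho:\pi_1(Z)\to\GL(V)$ define a local system with fiber $\Lambda\otimes_\Ff V$
and monodromy $\gamma\mapsto t^{\eps(\gamma)}\rho(\gamma)$. Unless other
coefficients are displayed, homology is taken in this system, or in its
restriction to a subcomplex, which may be disconnected. The cellular chain
modules are free of finite rank over $\Lambda$.

\begin{definition}
The \emph{twisted Alexander modules} of $Z$ are the modules $H_i(Z)$. We put
$$\Delta^i(Z)=\ord H_i(Z),\qquad \Delta(Z)=\Delta^1(Z)/\Delta^0(Z).$$
The invariants of a link or a curve are those of its exterior.
\end{definition}

\subsection{Alternating products of orders}
A pair $(Z,Z')$ is \emph{acyclic} if all the modules $H_i(Z,Z')$ are torsion.
In that case we set
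$$\delta(Z,Z')=\prod_i\big(\ord H_i(Z,Z')\big)^{(-1)^{i+1}}.$$
We omit $Z'$ when it is empty.

\begin{lemma}\label{mult}
Let $Z''\subset Z'\subset Z$ be subcomplexes. If two of the pairs $(Z,Z'')$,
$(Z,Z')$, $(Z',Z'')$ are acyclic, so is the third, and
$\delta(Z,Z'')=\delta(Z,Z')\,\delta(Z',Z'')$.
\end{lemma}

\begin{proof}
A finitely generated $\Lambda$-module is torsion exactly when it has finite
dimension over $\Ff$, and its order is then the characteristic polynomial of
$t$. Hence orders of torsion modules multiply in short exact sequences. Apply
this to the homology sequence of the triple.
\end{proof}

\section{Duality and intersection forms}\label{dua}

Extend complex conjugation to $\Lambda$ by $\bar t=t^{-1}$, and let $H^*$ be the
module of antilinear maps $H\to\Lambda$. If $\rho$ is unitary, the monodromy
preserves the nonsingular Hermitian form
$\langle f\otimes v,g\otimes w\rangle=f\bar g\langle v,w\rangle$ on
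$\Lambda\otimes V$. Two transverse twisted chains of complementary dimensions in
an oriented manifold then have an intersection number in $\Lambda$: each
intersection point contributes its sign times the product of the two
coefficients under this form.

Let $W$ be a compact oriented smooth $n$-manifold with such coefficients.
Poincar\'e duality states that intersection with dual cells identifies the chain
complex of $(W,\partial W)$ with the antidual of a chain complex of $W$, degree
$i$ corresponding to degree $n-i$ (see~\cite[Chapter 2]{Wall}). By the universal
coefficient theorem over the principal ideal domain $\Lambda$, the intersection
pairing therefore gives exact sequences
\begin{equation}\label{PD}
0\to T_i\to H_i(W,\partial W)\to H_{n-i}(W)^*\to0,
\qquad \ord T_i=\overline{\Delta^{n-i-1}(W)}.
\end{equation}
Here $T_i$ is the torsion module conjugate to
$\operatorname{Ext}^1_\Lambda(H_{n-i-1}(W),\Lambda)$.

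\begin{definition}
For $n=4$, the \emph{intersection form} $\varphi$ is the intersection pairing on
$H_2(W)$. Its adjoint is the composition
$$\Phi:H_2(W)\stackrel{j}{\longrightarrow}H_2(W,\partial W)
\longrightarrow H_2(W)^*,$$
where $j$ is induced by inclusion. If $H_2(W)$ is free, $\det\varphi$ is the
determinant of a matrix of $\Phi$. It equals $1$ if $H_2(W)=0$.
\end{definition}

Written out on the universal cover, this is the form
of~\cite[Definition 3.2]{CF}.

\begin{prop}\label{boundary}
Let $X$ be a compact connected oriented smooth $4$-manifold with boundary $M$,
and let $\rho$ be unitary. Suppose that, for $i=0,1$, the module $H_i(X)$ is
torsion and $H_i(X,M)=0$. Then $H_2(X)$ is free and $H_3(M)=0$. Moreover, $M$ is
acyclic if and only if $\det\varphi\neq0$, and in that case
$$\delta(M)=\Delta(X)\cdot\overline{\Delta(X)}\cdot\det\varphi.$$
\end{prop}

\begin{proof}
By~\eqref{PD} for $i=0,1$, the modules $H_3(X)$ and $H_2(X)$ have no torsion,
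and $H_3(X)^*=0$. Thus $H_2(X)$ is free and $H_3(X)=0$. By~\eqref{PD} for
$i=3,4$, we have $H_3(X,M)=T_3$ and $H_4(X,M)=0$. The sequence of $(X,M)$ now
gives $H_3(M)=0$, $H_0(M)\cong H_0(X)$, and
$$0\to T_3\to H_2(M)\to H_2(X)\stackrel{j}{\to}H_2(X,M)
\to H_1(M)\to H_1(X)\to0.$$
After tensoring with $\Ff(t)$, the modules $H_2(M)$ and $H_1(M)$ become the
kernel and the cokernel of $\Phi$. So $M$ is acyclic exactly when
$\det\varphi\ne0$.

In that case $\Phi$ is injective, so $j$ is injective and its image meets $T_2$
trivially. Hence $H_2(M)\cong T_3$, and there are exact sequences
\begin{gather*}
0\to T_2\to\coker j\to\coker\Phi\to0,\\
0\to\coker j\to H_1(M)\to H_1(X)\to0.
\end{gather*}
Taking orders, we find
\[
\delta(M)=\frac{\Delta^1(M)}{\Delta^0(M)\,\Delta^2(M)}
=\frac{\overline{\Delta^1(X)}\cdot\det\varphi\cdot\Delta^1(X)}
{\Delta^0(X)\cdot\overline{\Delta^0(X)}}.\qedhere
\]
\end{proof}

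\section{Links and circle bundles}\label{links}

We turn to the two kinds of pieces that make up the boundary of a curve
exterior.

\begin{lemma}\label{link}
Let $E$ be the exterior of a nonempty link in $S^3$, with $H_1(E)$ torsion. Then
$E$ is acyclic, $H_i(E)=0$ for $i\ge2$, and $\delta(E)=\Delta(E)$.
\end{lemma}

\begin{proof}
Since $\partial E\ne\emptyset$, the manifold $E$ collapses to a $2$-complex. So
$H_2(E)$ is free and the higher modules vanish. As $\chi(E)=0$, we have
$\rk H_0(E)+\rk H_2(E)=\rk H_1(E)=0$.
\end{proof}

Now let $G$ be a connected finite CW-complex, and consider twisted coefficients
on $G\times S^1$. The monodromy $A$ along a circle $\{x\}\times S^1$ is
independent of $x$ up to conjugation, and the chain complex of this circle is
$$\Lambda\otimes V\xrightarrow{\ \Id-A\ }\Lambda\otimes V,$$
in degrees $1$ and $0$. If a subcomplex $G_2\subset G$ is obtained from $G_1$ by
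attaching one $i$-cell, then
\begin{equation}\label{cell}
H_m(G_2\times S^1,G_1\times S^1)\cong
H_m(D^i\times S^1,\partial D^i\times S^1)\cong H_{m-i}(S^1).
\end{equation}
The first isomorphism is excision. The second holds because a local system on
$D^i\times S^1$ is pulled back from $S^1$.

\begin{lemma}\label{circle}
Suppose that $p=\det(\Id-A)\ne0$. For any subcomplex $G'\subset G$, the pair
$(G\times S^1,G'\times S^1)$ is acyclic and
$\delta(G\times S^1,G'\times S^1)=p^{\,\chi(G')-\chi(G)}$.
\end{lemma}

\begin{proof}
The only homology of the circle is $H_0(S^1)=\coker(\Id-A)$, which is torsion of
order $p$. Build $G$ from $G'$ one cell at a time. By~\eqref{cell} and
Lemma~\ref{mult}, attaching an $i$-cell preserves acyclicity and multiplies
$\delta$ by $p^{(-1)^{i+1}}$.
\end{proof}

\section{Plane curves}\label{curves}

\subsection{The exterior and its boundary}
We recall the usual model of $X$, see~\cite[\S2]{Mi} and~\cite[Chapter 1]{Di}.
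Choose small disjoint balls $\Bb_1,\dots,\Bb_s$ around the singular points, in
which $\cC$ is the cone over $L_k$. Choose a large ball $\Bb$, outside which
$(\Cc^2,\cC)$ is the product of $(\partial\Bb,L_\infty)$ with a half-line. The
surfaces
$$F_\ell=(\cC_\ell\cap\Bb)\setminus\bigcup_{k=1}^s\Int\Bb_k$$
are smooth, compact, oriented and pairwise disjoint. Each $F_\ell$ is a
deformation retract of $\cC_\ell\setminus\Sing(\cC)$. It is therefore connected,
and
$$\chi(F_\ell)=\chi(\cC_\ell)-s_\ell.$$
It meets $\partial\Bb$, since $\cC_\ell$ is unbounded.

The exterior $X$ is obtained from $\Bb$ by removing the open balls $\Int\Bb_k$
and thin open tubes around the $F_\ell$. Its boundary is
$$M=E\cup N_1\cup\dots\cup N_r,\qquad
E=E_1\sqcup\dots\sqcup E_s\sqcup E_\infty,$$
where $E_k$ is the exterior of $L_k$ and $N_\ell$ is the normal circle bundle of
$F_\ell$. The $N_\ell$ are disjoint, and $N_\ell\cap E=\partial N_\ell$. An
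oriented circle bundle over a connected surface with boundary is trivial, so
$N_\ell\cong F_\ell\times S^1$, and the fibers are meridians of $\cC_\ell$.
Every $N_\ell$ meets $E_\infty$ and every $E_k$ meets some $N_\ell$, so $M$ is
connected. Finally, the inclusions
$$X\subset U:=\Cc^2\setminus\cC,\qquad E_\infty\subset U\setminus\Int\Bb$$
are homotopy equivalences.

The next fact is classical, see~\cite{Za,Li}.

\begin{lemma}\label{infinity}
The map $\pi_1(E_\infty)\to\pi_1(X)$ is onto.
\end{lemma}

\begin{proof}
In suitable linear coordinates, $\cC$ has a reduced equation
$y^d+a_1(x)y^{d-1}+\dots+a_d(x)=0$. Let $D\subset\Cc$ be the finite zero set of
its discriminant, and let $U'$ be the part of $U$ where $x\notin D$. Then
$x:U'\to\Cc\setminus D$ is a fiber bundle with connected fiber. Since
$U\setminus U'$ has real codimension two, $\pi_1(U')\to\pi_1(U)$ is onto.

The graph of the continuous function $h(x)=1+\sum_i|a_i(x)|$, $x\in\Cc$, lies in
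$U$, because $|\sum_i a_ih^{d-i}|\le(h-1)h^{d-1}<h^d$. It gives a section of the
bundle. Hence, for any $c\notin D$, the group $\pi_1(U')$ is generated by loops
in the fiber over $c$ and loops in the graph. The graph is contractible, so the
loops in the fiber generate $\pi_1(U)$. For $|c|$ large, this fiber lies in
$U\setminus\Bb$.
\end{proof}

\subsection{Relation with local polynomials}

\begin{proof}[Proof of Theorem~\ref{main} when no $p_\ell$ vanishes]
By Lemma~\ref{infinity}, the pairs $(X,E_\infty)$ and $(X,M)$ are $1$-connected.
Up to homotopy they have no relative cells of dimension $0$ or $1$, so their
homology vanishes in these degrees. In particular $H_0(X)$ and $H_1(X)$ are
quotients of the torsion modules $H_0(E_\infty)$ and $H_1(E_\infty)$. Thus
Proposition~\ref{boundary} applies to $X$. By Lemma~\ref{link}, $E$ is acyclic
with $\delta(E)=\prod_k\Delta_{\eps,\rho}(L_k)$, and by excision
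\begin{equation}\label{excision}
H_*(M,E)\cong\bigoplus_\ell H_*(N_\ell,\partial N_\ell).
\end{equation}
So far nothing has been assumed about the $p_\ell$.

If $p_\ell\ne0$, Lemma~\ref{circle} for the pair $(F_\ell,\partial F_\ell)$
shows that
\begin{equation}\label{tube}
(N_\ell,\partial N_\ell)\text{ is acyclic and }
\delta(N_\ell,\partial N_\ell)=p_\ell^{\,s_\ell-\chi(\cC_\ell)}.
\end{equation}
Since~\eqref{tube} holds for every $\ell$, Lemma~\ref{mult} shows that $M$ is
acyclic and that
$$\delta(M)=\delta(M,E)\,\delta(E)=
\prod_\ell p_\ell^{\,s_\ell-\chi(\cC_\ell)}\cdot
\prod_k\Delta_{\eps,\rho}(L_k).$$
Proposition~\ref{boundary} identifies $\delta(M)$ with the right-hand side of
the theorem.
\end{proof}

This settles the case of nonzero weights, and in particular the classical case.

\begin{proof}[Proof of Corollary~\ref{classical}]
Here each $p_\ell$ equals $t-1$, and so does $\Delta^0$ for $X$ and for each of
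the $s+1$ links. Moreover
$\sum_\ell(s_\ell-\chi(\cC_\ell))=-\chi(\cC\setminus\Sing(\cC))=s-\chi(\cC)$.
The theorem gives the stated formula with $\Delta_\cC\overline{\Delta_\cC}$ in
place of $\Delta_\cC^2$. For an infinite cyclic cover of a smooth complex
quasi-projective variety, the eigenvalues of $t$ on the torsion part of the
homology are roots of unity~\cite{BLW}. As $\Delta_\cC$ has rational
coefficients, it follows that $\overline{\Delta_\cC}=\Delta_\cC$.
\end{proof}

\subsection{Meridians of weight zero}
The polynomial $p_\ell$ vanishes exactly when $\eps(\nu_\ell)=0$ and $1$ is an
eigenvalue of $\rho(\nu_\ell)$. This case lies outside the standing assumptions
of~\cite[\S5]{CF}, but the same tools handle it.

\begin{proof}[End of the proof of Theorem~\ref{main}]
We have $H_3(M)=0$ by Proposition~\ref{boundary} and $H_2(E)=0$ by
Lemma~\ref{link}. So $H_3(M,E)=0$, and~\eqref{excision} gives
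$H_3(N_\ell,\partial N_\ell)=0$ for all $\ell$.

Suppose that $p_\ell=0$, so that the first homology of a fiber of $N_\ell$ has
rank $w>0$. Put $e=s_\ell-\chi(\cC_\ell)=-\chi(F_\ell)$. Choose $e+1$ disjoint
proper arcs that cut $F_\ell$ into a disk, and let $N'\subset N_\ell$ be the
union of $\partial N_\ell$ and the fibers over these arcs. The triple
$(N_\ell,N',\partial N_\ell)$ gives an exact sequence
$$0\to H_3(N_\ell,N')\to H_2(N',\partial N_\ell)\to
H_2(N_\ell,\partial N_\ell).$$
By~\eqref{cell}, the first two modules have ranks $w$ and $(e+1)w$. Therefore
$$e\ge0\qquad\text{and}\qquad\rk H_2(N_\ell,\partial N_\ell)\ge ew.$$
In particular, the left-hand side of the theorem is well defined.

If $e>0$ for some $\ell$ with $p_\ell=0$, the left-hand side is zero. The pair
$(M,E)$ is not acyclic, so neither is $M$, and $\det\varphi=0$ by
Proposition~\ref{boundary}. The formula holds.

Otherwise $e=0$ whenever $p_\ell=0$, and it suffices to check~\eqref{tube} for
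these $\ell$, since the previous proof then applies. Here $F_\ell$ is an annulus
and $N_\ell\cong T\times[0,1]$ for a torus $T$. If $\eps$ is nonzero on
$\pi_1(T)$, write $N_\ell$ as the product of an annulus with a circle on which
$\eps\ne0$. Lemma~\ref{circle} gives acyclicity and
$\delta(N_\ell,\partial N_\ell)=1$. If $\eps$ vanishes on $\pi_1(T)$, the
modules
$$H_{i+1}(N_\ell,\partial N_\ell)\cong H_i(T)\cong\Lambda\otimes_\Ff H_i(T;V)$$
are free. We know that $H_2(T)=0$. Then $H_0(T)=0$ by~\eqref{PD} for $W=T$, and
$H_1(T)=0$ because $\chi(T)=0$. Again~\eqref{tube} holds.
\end{proof}

\section{An example}\label{ex}

Let $\cC$ consist of three lines in general position, and let $\rho$ be trivial
of rank one. Take coprime weights $q_1,q_2,q_3$, at most one of them zero, with
$q=q_1+q_2+q_3\ne0$. The exterior of the link of each node is the product of an
annulus with a circle of nonzero weight. The exterior of $L_\infty$ is the
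product of a pair of pants with a circle of weight $q$. By Lemmas~\ref{link}
and~\ref{circle}, all these exteriors are acyclic, with $\Delta=1$ at the nodes
and $\Delta=1-t^q$ at infinity.

Since $\pi_1(X)=\Zz^3$, we have $\Delta^1(X)=(1-t)^2$ and $\Delta^0(X)=1-t$.
Each exponent $s_\ell-\chi(\cC_\ell)$ equals $1$, so
$$\det\varphi^{\eps,\rho}(\cC)=
\frac{(1-t^{q_1})(1-t^{q_2})(1-t^{q_3})(1-t^{q})}{(1-t)^2}.$$
For the weights $(1,1,0)$ the form is degenerate although all the local modules
are torsion. Thus the case in which both sides of Theorem~\ref{main} vanish does
occur.

\begin{thebibliography}{99}

\bibitem{AG} H.~Awada and M.~Golla, \emph{Oka and Alexander polynomials of
symplectic curves and divisibility relations}, arXiv:2412.15792.

\bibitem{BLW} N.~Budur, Y.~Liu and B.~Wang, \emph{The monodromy theorem for
compact K\"ahler manifolds and smooth quasi-projective varieties},
arXiv:1609.06478.

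\bibitem{CF} J.~I.~Cogolludo and V.~Florens, \emph{Twisted Alexander polynomials
of plane algebraic curves}, J. London Math. Soc. (2) \textbf{76} (2007),
105--121. Numbering as in arXiv:math/0504356.

\bibitem{CS} D.~C.~Cohen and A.~I.~Suciu, \emph{The boundary manifold of a
complex line arrangement}, arXiv:math/0607274.

\bibitem{Di} A.~Dimca, \emph{Singularities and topology of hypersurfaces},
Universitext, Springer, 1992.

\bibitem{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and
invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton
Univ. Press, 1985.

\bibitem{El} E.~Elduque, \emph{Twisted Alexander modules of hyperplane
arrangement complements}, arXiv:1710.06912.

\bibitem{FM} R.~H.~Fox and J.~Milnor, \emph{Singularities of $2$-spheres in
$4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

\bibitem{KL} P.~Kirk and C.~Livingston, \emph{Twisted Alexander invariants,
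Reidemeister torsion, and Casson--Gordon invariants}, Topology \textbf{38}
(1999), 635--661.

\bibitem{Li} A.~Libgober, \emph{Alexander polynomial of plane algebraic curves
and cyclic multiple planes}, Duke Math. J. \textbf{49} (1982), 833--851.

\bibitem{Lin} X.-S.~Lin, \emph{Representations of knot groups and twisted
Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{17} (2001),
361--380.

\bibitem{LM1} Y.~Liu and L.~Maxim, \emph{Reidemeister torsion, peripheral
complex, and Alexander polynomials of hypersurface complements},
arXiv:1405.2348.

\bibitem{LM2} Y.~Liu and L.~Maxim, \emph{Spectral pairs, Alexander modules, and
boundary manifolds}, arXiv:1607.05521.

\bibitem{MW} L.~Maxim and K.~T.~Wong, \emph{Twisted Alexander invariants of
complex hypersurface complements}, arXiv:1605.06961.

\bibitem{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of
Math. Studies 61, Princeton Univ. Press, 1968.

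\bibitem{Wa} M.~Wada, \emph{Twisted Alexander polynomial for finitely
presentable groups}, Topology \textbf{33} (1994), 241--256.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second
edition, Math. Surveys and Monographs 69, Amer. Math. Soc., 1999.

\bibitem{Wo} K.~T.~Wong, \emph{Twisted Alexander polynomials of hypersurface
complements}, arXiv:1501.06065.

\bibitem{Za} O.~Zariski, \emph{On the problem of existence of algebraic
functions of two variables possessing a given branch curve}, Amer. J. Math.
\textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
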